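# Slow convergence of the Burnside process on the unitriangular group and its sandwich variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burnside process is a data augmentation algorithm for drawing a uniformly random conjugacy class of a finite group. It has been used to estimate the number of conjugacy classes of the group $U_n(q)$ of unitriangular matrices, but its convergence rate on this group has been unknown. It is shown here that the process does not mix in polynomial time. For every prime power $q$, including $q=2$, and all large $n$, its relaxation time and total variation mixing time are at least $q^{cn}$, where $c>0$ is an absolute constant. Furthermore, for any $\delta>0$, the chain started at the identity is still at $\chi^2$-distance at least $q^{(1/12-\delta)n^2}$ from stationarity after exponentially many steps. The proof constructs sets of block triangular matrices that the process rarely leaves. An operator comparison like that of Khare and Hobert [*Ann. Statist.* **39** (2011) 2585–2606] relates the process to an idealized algorithm whose latent variable records the radical series of a commuting pair. Consequently, the same bounds hold for a large class of sandwich variants.

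## 1. Introduction

Suppose that a finite group $G$ has too many conjugacy classes to list, and that we need a random one. Consider the uniform distribution on the set of commuting pairs in $G$. Its marginal, $\pi$, gives the same mass to every conjugacy class, and its two conditionals are uniform distributions on centralizers. The data augmentation (DA) algorithm [Tanner and Wong (1987)] based on this joint distribution is the *Burnside process* of Jerrum (1993) for the conjugation action; see Andersen and Diaconis (2007) for the connection. Its two conditional draws have the same Markov transition matrix,

$$
P(x,y)=\frac{1\{y\in C(x)\}}{|C(x)|},
$$

where $C(x)$ is the centralizer of $x$. We count each draw as a step. Jerrum's chain is $P^2$, and our results apply to it as well.

In this paper, $G=U_n(q)$ is the group of $n\times n$ upper triangular matrices over $\mathbb F_q$ with ones on the diagonal. Classifying its conjugacy classes is a wild problem, and even the growth of their number, $\kappa$, is unknown. Higman (1960) proved that $\kappa\ge q^{n^2/12-O(n)}$. The constant $1/12$ is conjectured to be correct, and Soffer (2016) proved an upper bound with $7/64$ in its place. On the other hand, one step of $P$ requires only the solution of a linear system. Diaconis and Zhong (2025) exploit this, in combination with importance sampling, to estimate $\kappa$ for $q=2,3$ and $n$ up to 40. This raises the question of whether the process mixes in time polynomial in $n$.

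Convergence rates for Burnside processes are known in only a few cases. Diaconis (2005) analyzed Bose–Einstein configurations, and Howes (2025) analyzed certain Sylow double cosets. Rahmani (2022) treated groups in which noncentral elements have abelian centralizers, which covers $n=3$. Goldberg and Jerrum (2002) constructed special group actions for which the process is exponentially slow. For $U_n(q)$, Diaconis and Howes (2025) describe the successful simulations, while Diaconis, Lin and Ram (2025) list it among the examples for which no rate has been proved.

A standard way to speed up a DA algorithm is to insert an inexpensive move between its two conditional draws, which produces a *sandwich algorithm* [Liu and Wu (1999), Hobert and Marchev (2008)]. Commuting pairs admit many such moves. For example, one can conjugate the pair, or replace it by another pair that generates the same subgroup. Khare and Hobert (2011) compared sandwich algorithms by factoring their Markov operators, ordering the middle factors, and applying the minmax principle. We adapt their argument so that our lower bounds also cover sandwich variants. A single projection dominates all of the moves just mentioned, so it suffices to show that the algorithm built from this projection is slow.

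We obtain three conclusions, which hold for all $q$ and all large $n$, and are stated precisely in Theorem 1. First, $P$ has more than any fixed power of $n$ eigenvalues that are exponentially close to one. Second, its total variation mixing time is at least $q^{cn}$, so the answer to the question above is no. Third, in $\chi^2$-distance it is exponentially slow even when it is started at the identity. None of the moves above removes these obstructions.

Our slow sets consist of block triangular matrices. Such matrices also underlie Higman's bound, and the commuting pairs of triangular matrices are known to form a variety that can have many components [Goodwin and Röhrle (2015)]. What is new here is an estimate, uniform in $q$, showing that the process needs exponential time to leave certain families of this kind.

Section 2 collects some facts about reversible chains. The sandwich variants are defined and compared in Section 3. The slow sets are described in Section 4, and the main result is proved in Section 5. The linear algebra is carried out in two appendices.

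## 2. Brief review of reversible Markov operators

Let $K$ be a Markov transition matrix on a finite set that is reversible with respect to $\pi$. View it as a self-adjoint operator on $L^2(\pi)$, with eigenvalues $1=\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ and Dirichlet form

$$
\mathcal E_K(f)=\langle f,(I-K)f\rangle=\frac12\sum_{x,x'}\pi(x)K(x,x')\big(f(x)-f(x')\big)^2 .
$$

The relaxation time is $1/(1-\lambda_2(K))$. The minmax principle states that

$$
1-\lambda_i(K)=\min_{\dim F=i}\ \max_{f\in F,\,f\ne0}\frac{\mathcal E_K(f)}{\|f\|^2}. \tag{1}
$$

Note that $\mathcal E_K(1_A)$ is the probability that the stationary chain steps from $A$ to its complement. Suppose that $A_1,\dots,A_m$ are disjoint nonempty sets with $\mathcal E_K(1_{A_j})\le\phi\,\pi(A_j)$ for each $j$. If $f=\sum_j c_j1_{A_j}$, then the inequality $(u-v)^2\le2u^2+2v^2$ gives $\mathcal E_K(f)\le2\sum_jc_j^2\,\mathcal E_K(1_{A_j})\le 2\phi\|f\|^2$. Hence,

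$$
1-\lambda_m(K)\le2\phi . \tag{2}
$$

Now start a chain from $\pi(\cdot\mid A)$, and let it use transition matrices $K_1,K_2,\dots$, each reversible with respect to $\pi$ and satisfying $\mathcal E_{K_j}(1_A)\le\phi\,\pi(A)$. Its distribution at every time is at most $\pi/\pi(A)$, so a union bound yields

$$
\Pr(\text{the chain stays in }A\text{ for }t\text{ steps})\ge1-t\phi . \tag{3}
$$

Finally, the $\chi^2$-distance from a distribution $\nu$ to $\pi$ is $\chi^2(\nu)=\sum_x\nu(x)^2/\pi(x)-1$. By the Cauchy–Schwarz inequality,

$$
1+\chi^2(\nu)\ge\nu(A)^2/\pi(A). \tag{4}
$$

See Levin and Peres (2017) for background.

## 3. Spectral comparison of the sandwich variants

Let $\mathsf X$ be the space of strictly upper triangular $n\times n$ matrices over $\mathbb F_q$. We identify $x\in\mathsf X$ with the group element $I+x$, so the identity of $G$ is $0\in\mathsf X$. Define

$$
C(x)=\{y\in\mathsf X:xy=yx\},\qquad \mathcal C=\{(x,y):x\in\mathsf X,\ y\in C(x)\}.
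$$

Then $\pi(x)=|C(x)|/|\mathcal C|$ and $|\mathcal C|=\kappa|G|$.

Give $\mathcal C$ the uniform distribution, and let $T:L^2(\pi)\to L^2(\mathcal C)$ be the isometry $(Tf)(x,y)=f(x)$. Its adjoint averages over $y\in C(x)$. For any symmetric Markov transition matrix $R$ on $\mathcal C$, put

$$
K_R=T^*RT .
$$

This chain is reversible with respect to $\pi$. To simulate it from $x$, draw $y$ uniformly from $C(x)$, move from $(x,y)$ to $(x',y')$ according to $R$, and return $x'$. If $R$ exchanges $x$ and $y$, then $K_R=P$.

We now define the latent variable of the idealized algorithm. The *radical series* of $(x,y)\in\mathcal C$ is the sequence of subspaces

$$
N_0=\mathbb F_q^n,\qquad N_{j+1}=xN_j+yN_j .
$$

Let $a=(a_1,\dots,a_k)$ be a composition of $n$, that is, a sequence of positive integers with sum $n$. Let $W_i$ be the span of the first $a_1+\cdots+a_i$ standard basis vectors, with $W_0=0$. We say that $(x,y)$ has *type* $a$ if $N_j=W_{k-j}$ for $0\le j\le k$. Equivalently,

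$$
xW_i+yW_i=W_{i-1},\qquad 1\le i\le k. \tag{5}
$$

Pairs whose radical series is not of this form for any $a$ are assigned a single additional type. Write $\mathcal C_a$ for the set of pairs of type $a$.

Call a symmetric Markov transition matrix $R$ *type preserving* if it never changes the type. The radical series depends only on the algebra generated by $x$ and $y$, and every $W_i$ is fixed by all invertible upper triangular matrices. Thus, the type is preserved by exchanging $x$ and $y$, by passing to any other pair that generates the same subgroup or the same algebra, and by conjugating with an invertible upper triangular matrix.

Let $\Pi$ be the move that replaces a pair by a uniformly random pair of the same type. It is the orthogonal projection of $L^2(\mathcal C)$ onto the functions of the type, and $K_\Pi$ is the DA algorithm with the type as its latent variable. We do not propose to simulate it. The first part of the next lemma is the argument of Khare and Hobert (2011, Theorem 1), with a factor of two because $R$ need not be positive.

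**Lemma 1.** *Let $R$ be type preserving. Then:*

1. *$\mathcal E_{K_R}(f)\le2\,\mathcal E_{K_\Pi}(f)$ for all $f$, and $1-\lambda_i(K_R)\le2\big(1-\lambda_i(K_\Pi)\big)$ for all $i$.*
2. *If $A\subset\mathsf X$ and $\mathcal B=\{(x,y)\in\mathcal C:x\in A\}$, then $\mathcal E_{K_\Pi}(1_A)\le|\mathcal B\,\triangle\,\mathcal C_a|/|\mathcal C|$ for every composition $a$.*

*Proof.* Since $R$ fixes every function of the type and is self-adjoint, $R\Pi=\Pi R=\Pi$. Therefore, as quadratic forms,

$$
I-R=(I-\Pi)(I-R)(I-\Pi)\le2(I-\Pi).
$$

Multiply by $T^*$ on the left and $T$ on the right, and then apply (1). This proves the first part. For the second, $T1_A=1_{\mathcal B}$, and $1_{\mathcal C_a}$ lies in the range of $\Pi$. Hence,

$$
\mathcal E_{K_\Pi}(1_A)=\|(I-\Pi)1_{\mathcal B}\|^2\le\|1_{\mathcal B}-1_{\mathcal C_a}\|^2 . \qquad\square
$$

Thus, we need types that can be predicted almost perfectly from one member of the pair.

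## 4. Using a block structure to construct slow sets

Fix a composition $a$. Let $V_i$ be the span of the standard basis vectors in the $i$th block, so that $W_i=V_1\oplus\cdots\oplus V_i$, and put $V_i=0$ for $i\notin\{1,\dots,k\}$. Let $\mathfrak g_j$ be the space of matrices that map $V_i$ into $V_{i-j}$ for every $i$. Define

$$
\mathfrak u_j=\mathfrak g_j\oplus\mathfrak g_{j+1}\oplus\cdots,\qquad \mathfrak u=\mathfrak u_1\subset\mathsf X,
$$

and

$$
d=\dim\mathfrak u=\frac12\Big(n^2-\sum_ia_i^2\Big),\qquad e=\dim\mathfrak g_1=\sum_{i<k}a_ia_{i+1}.
$$

We write $[x,y]=xy-yx$. The second part of the following lemma is Higman's bound.

**Lemma 2.** *For every composition $a$, we have $|\mathcal C_a|\le q^{d+e}$. Moreover, $|\mathcal C|\ge q^{7n^2/12-6n}$.*

*Proof.* Construct a pair of type $a$ one block at a time. It vanishes on $W_1$. Suppose that its restriction to $W_i$ has been chosen and satisfies (5). For each basis vector $v$ of $V_{i+1}$, the pair $(xv,yv)$ must lie in the kernel of the map

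$$
W_i\times W_i\to W_{i-1},\qquad (w,w')\mapsto yw-xw' .
$$

By (5), this map is onto, so its kernel has dimension $\dim W_i+a_i$. The first claim follows because $\sum_{i<k}a_{i+1}(\dim W_i+a_i)=d+e$.

For $x\in\mathfrak u$, the map $y\mapsto[x,y]$ sends $\mathfrak u$ into $\mathfrak u_2$, so its kernel has dimension at least $e$. Thus, $\mathfrak u$ contains at least $q^{d+e}$ commuting pairs. If $n\ge 6$, apply this in the upper left corner of size $6m$, where $m=\lfloor n/6\rfloor$, with blocks $(m,2m,2m,m)$. Then $d+e=21m^2\ge7(n-5)^2/12\ge 7n^2/12-6n$. For $n<6$ the claim is trivial. $\square$

For the rest of this section, $k=2h-1\ge15$ is a fixed odd integer, and $g=\lfloor n/(50k^3)\rfloor$. Call $a=(a_1,\dots,a_k)$ *admissible* if:

- **(A1)** $a_1<\cdots<a_h>\cdots>a_k$, and $|a_i-a_j|\ge g$ whenever $i\ne j$.
- **(A2)** The numbers $b_i=a_i-a_{i+1}$, with $a_{k+1}=0$, satisfy $b_{i+1}\ge b_i+g$ for $h\le i<k$.
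- **(A3)** $a_i\ge\frac{15}{16}a_h$ for all $i$.

In particular, an admissible composition satisfies

$$
\frac nk\le a_h\le\frac{16n}{15k}. \tag{6}
$$

**Lemma 3.** *If $g\ge k$, then there are at least $(g/k)^{k-1}$ admissible compositions.*

*Proof.* Put $\tau_i=(i-h)(2(i-h)+1)$ for $1\le i\le k$. These are distinct integers in $[0,k^2/2]$ that decrease until $i=h$ and then increase, and their second differences equal 4. Choose the real number $M$ so that the numbers $a_i^\circ=M-3g\tau_i$ sum to $n$.

Consider any integer vector $a$ with sum $n$ such that $|a_i-a_i^\circ|\le g$ for all $i$. It satisfies (A1), so $a_h\ge n/k$. Next, $a_h-a_i\le2gk^2\le n/(25k)\le a_h/25$, which gives (A3). For $h\le i\le k-2$, we have $b_{i+1}-b_i\ge12g-4g$, while $b_k-b_{k-1}\ge 7a_h/8\ge g$. This gives (A2).

Finally, each of $a_1,\dots,a_{k-1}$ can be chosen within $g/k$ of its target in at least $g/k$ ways, and then $a_k$ is automatically within $g$ of its target. $\square$

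The next result is the main estimate. It is proved in Appendix A.

**Proposition 1.** *Put $\varepsilon=q^{-n/(60k^3)}$. There is an $n_1$, depending only on $k$, such that the following holds for all $n\ge n_1$ and all $q$. For each admissible $a$, there is a union of conjugacy classes $A_a\subset\mathfrak u$ such that:*

1. *$|A_a|\ge(1-\varepsilon)q^d$.*
2. *$|C(x)|=q^e$ for every $x\in A_a$.*
3. *For every $x\in A_a$, the pair $(x,y)$ has type $a$ for at least a fraction $1-\varepsilon$ of the elements $y\in C(x)$.*

**Remark 1.** The separation of the block sizes is what makes the estimate work over small fields. A random square matrix over $\mathbb F_q$ is singular with probability of order $1/q$. Conditions (A1) and (A2) ensure that every rank condition we need concerns a rectangular matrix whose dimensions differ by at least $g$.

## 5. Convergence of the Burnside process

Here is our main result.

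**Theorem 1.** *Fix $\delta\in(0,1/12)$. There are constants $c>0$ and $n_0$, depending only on $\delta$, such that the following holds for all $n\ge n_0$ and every prime power $q$. Let $R,R_1,R_2,\dots$ be type preserving, let $t\le q^{cn}$, and put $K^{(t)}=K_{R_1}\cdots K_{R_t}$. Then:*

1. *$\lambda_i(K_R)\ge1-q^{-cn}$ for all $i\le n^{1/\delta}$.*
2. *There is an $x\in\mathsf X$ such that $\|K^{(t)}(x,\cdot)-\pi\|_{\mathrm{TV}}\ge1-\delta$.*
3. *If $\nu$ is the uniform distribution on $G$, then $\chi^2(\nu K^{(t)})\ge q^{(1/12-\delta)n^2}$.*

*Parts 2 and 3 remain true if each state is replaced by its conjugacy class.*

*Proof.* Let $k$ be the smallest odd integer with $k\ge2/\delta$, so $k\ge25$, and put $c=1/(100k^3)$. Throughout, $n$ is large in terms of $k$. The threshold does not depend on $q$, because $q\ge2$. In particular, we may assume that

$$
32\,\varepsilon\,q^{cn}\le\delta . \tag{7}
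$$

Fix an admissible $a$, and put $A=A_a$ and $\mathcal B=\{(x,y)\in\mathcal C:x\in A\}$. By Lemma 2 and Proposition 1, both $\mathcal B$ and $\mathcal C_a$ have at most $q^{d+e}$ elements, and their intersection has at least $(1-2\varepsilon)q^{d+e}$ elements. Therefore,

$$
|\mathcal B\,\triangle\,\mathcal C_a|\le4\varepsilon q^{d+e}\le8\varepsilon|\mathcal B| .
$$

Since $\pi(A)=|\mathcal B|/|\mathcal C|$, Lemma 1 yields

$$
\mathcal E_{K_\Pi}(1_A)\le8\varepsilon\,\pi(A),\qquad \mathcal E_{K_R}(1_A)\le16\varepsilon\,\pi(A). \tag{8}
$$

The sets $A_a$ are disjoint, because an element of $A_a$ forms a pair of type $a$ with more than half of its centralizer. By Lemma 3, there are at least $n^{1/\delta}$ of them, since $k-1>1/\delta$. Hence, (2) and (8) give $1-\lambda_i(K_\Pi)\le16\varepsilon$ for $i\le n^{1/\delta}$. Part 1 now follows from Lemma 1 and (7).

Next, (3), (7) and (8) show that a chain started from $\pi(\cdot\mid A)$ is in $A$ at time $t$ with probability at least $1-\delta/2$. In particular, $K^{(t)}(x,A)\ge1-\delta/2$ for some $x\in A$. On the other hand, Lemma 2 gives

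$$
\pi(A)\le q^{d+e-7n^2/12+6n}. \tag{9}
$$

We have $d\le n^2/2$ and, by (6), $e\le na_h\le n^2/23$. Thus, $\pi(A)\le\delta/2$, which proves part 2.

Finally, $\pi$ is constant on $A$, so $\nu\ge\nu(A)\,\pi(\cdot\mid A)$. Also, $\nu(A)\ge\frac12q^{d-n^2/2}$. Consequently, $\nu K^{(t)}(A)\ge\frac14q^{d-n^2/2}$, and (4) and (9) imply that

$$
1+\chi^2(\nu K^{(t)})\ge\tfrac1{16}\,q^{\,d-e-5n^2/12-6n}.
$$

By (6),

$$
d-e\ge\frac{n^2}2-\frac32na_h\ge\Big(\frac12-\frac{4\delta}5\Big)n^2 ,
$$

and part 3 follows. The last assertion holds because $A$ is a union of conjugacy classes. $\square$

**Remark 2.** Take every $R_j$ to be the exchange of $x$ and $y$. Then parts 1 and 2 say that the relaxation time and the total variation mixing time of $P$ are at least $q^{cn}$. The same is true of the chain induced on conjugacy classes, since our test functions are class functions. Other choices of the $R_j$ cover $P^2$ and the sandwich algorithms $PK_RP$. For instance, $K_R$ may be the Haar move that conjugates by a uniformly random invertible upper triangular matrix.

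**Remark 3.** Since $P(0,\cdot)=\nu$, part 3 applies to the Burnside process started at the identity. Its initial $\chi^2$-distance is $\kappa-1$. If Higman's constant $1/12$ is correct, then exponentially many steps reduce the logarithm of this distance by only an arbitrarily small fraction.

Theorem 1 settles the question of polynomial mixing, but it leaves two finer questions open. First, $P(x,0)\ge1/|G|$ for every $x$, so the mixing time is at most $q^{O(n^2)}$, and we have not determined the exponent between $n$ and $n^2$. Second, our lower bound for the chain started at the identity concerns $\chi^2$-distance, and we have not proved its analogue in total variation. We also note that the constants are not optimized, and the theorem says nothing about the accuracy of the published estimates for $n\le40$.

## Appendix A: Proof of Proposition 1

Fix an admissible $a$. For $x\in\mathfrak u$, let $\bar x$ denote its component in $\mathfrak g_1$. Call $\xi\in\mathfrak g_1$ *generic* if

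$$
\xi^{j-i}:V_j\to V_i\quad\text{has rank }\min(a_i,a_j)\quad\text{for all }i<j .
$$

Call $\xi$ *rigid* if it commutes with no nonzero element of $\mathfrak g_0\cap\mathsf X$. Define

$$
A_a=\{x\in\mathfrak u:\bar x\text{ is generic and rigid}\}.
$$

Conjugating $x$ by an element of $G$ conjugates $\bar x$ by the block diagonal part of that element, which preserves both properties. Thus, $A_a$ is a union of conjugacy classes.

We use one elementary bound repeatedly. A uniformly random linear map $\mathbb F_q^s\to\mathbb F_q^{s'}$ fails to be injective with probability at most $q^{s-s'}$, by a union bound over nonzero vectors. By transposition, it fails to be surjective with probability at most $q^{s'-s}$.

*Step 1: most elements are generic.* Let $\xi$ be uniform on $\mathfrak g_1$, so that its blocks are independent. Suppose that $i<j$ and $a_j<a_i$. By (A1), $a_l\ge a_j+g$ for $i\le l<j$. Applying the blocks one at a time, we see that $\xi^{j-i}$ fails to be injective on $V_j$ with probability at most $kq^{-g}$. The case $a_i<a_j$ follows by transposition. Hence,

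$$
\Pr(\xi\text{ is not generic})\le k^3q^{-g}. \tag{10}
$$

*Step 2: the centralizer of a generic element.* A sequence of linear maps $V_k\to\cdots\to V_1$ is determined up to isomorphism by the dimensions of the spaces and the ranks of all composites. This is the case of type $A$ in Gabriel (1972). Therefore, if $\xi$ is generic, each $V_i$ has a basis $\{v_{i,s}:1\le s\le a_i\}$ such that

$$
\xi v_{i,s}=v_{i-1,s},
$$

where vectors with indices out of range are read as zero. Indeed, by (A1), this model has the required ranks. The sets $S_s=\{i:a_i\ge s\}$ are nested intervals.

We claim that

$$
[\xi,\mathfrak g_j]=\mathfrak g_{j+1},\qquad j\ge1. \tag{11}
$$

This is familiar from the theory of good gradings [Elashvili and Kac (2005)]. Here is a proof that is valid over any field.

Fix $s$ and $s'$, and write $S_s=[\alpha,\beta]$ and $S_{s'}=[\alpha',\beta']$. Whenever both vectors exist, let $E_i\in\mathfrak g_j$ send $v_{i,s}$ to $v_{i-j,s'}$ and annihilate the other basis vectors. Similarly, let $E_i'\in\mathfrak g_{j+1}$ send $v_{i,s}$ to $v_{i-j-1,s'}$, with $E_i'=0$ if either vector does not exist. Then

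$$
[\xi,E_i]=E_i'-E_{i+1}' .
$$

The nonzero $E_i'$ are those with $l\le i\le l'$, where $l=\max(\alpha,\alpha'+j+1)$ and $l'=\min(\beta,\beta'+j+1)$. Assume that $l\le l'$. Since the intervals are nested, $\alpha\le\alpha'$ or $\beta\le\beta'$. In the first case, $E_{l-1},\dots,E_{l'-1}$ exist and $E'_{l-1}=0$. In the second, $E_l,\dots,E_{l'}$ exist and $E'_{l'+1}=0$. In either case, telescoping shows that every $E_i'$ lies in $[\xi,\mathfrak g_j]$. As $s$ and $s'$ vary, these maps span $\mathfrak g_{j+1}$, which proves (11).

Now let $x\in A_a$ and $\xi=\bar x$. By (11) and downward induction on $j$, we have $[x,\mathfrak u_j]=\mathfrak u_{j+1}$ for $j\ge1$. Taking $j=1$ shows that $\dim(C(x)\cap\mathfrak u)=e$. If $y\in C(x)$ has block diagonal part $y_0$, then the component of $[x,y]$ in $\mathfrak g_1$ is $[\xi,y_0]$. This must vanish, so rigidity forces $y_0=0$. Therefore, $C(x)\subset\mathfrak u$, and part 2 of the proposition follows.

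*Step 3: most partners have the right type.* Continue with $x\in A_a$, and let

$$
\mathfrak z=\{\eta\in\mathfrak g_1:[\xi,\eta]=0\}.
$$

The linear map $y\mapsto\bar y$ sends $C(x)$ onto $\mathfrak z$. Indeed, if $\eta\in\mathfrak z$, then $[x,\eta]\in\mathfrak u_3=[x,\mathfrak u_2]$, so $\eta$ can be corrected by an element of $\mathfrak u_2$ to commute with $x$. Thus, if $y$ is uniform on $C(x)$, then $\eta=\bar y$ is uniform on $\mathfrak z$.

By induction on $i$, condition (5) holds provided that

$$
\xi V_{i+1}+\eta V_{i+1}=V_i,\qquad 1\le i<k. \tag{12}
$$

For $i<h$, this is automatic, because $\xi V_{i+1}=V_i$. For $h\le i\le k$, put $Q_i=V_i/\xi V_{i+1}$. This space has dimension $b_i$, with basis given by the $v_{i,s}$ such that $a_{i+1}<s\le a_i$. For $h\le i<k$, each $\eta\in\mathfrak z$ induces a map $Q_{i+1}\to Q_i$, and (12) holds at $i$ exactly when this map is onto.

Every linear map $Q_{i+1}\to Q_i$ arises in this way. To see this, take basis vectors $v_{i+1,s}$ of $Q_{i+1}$ and $v_{i,s'}$ of $Q_i$. Then $S_s=[\alpha,i+1]$ and $S_{s'}=[\alpha',i]$ with $\alpha\le\alpha'$. Define $\eta v_{l,s}=v_{l-1,s'}$ for $l\in S_s$, and let $\eta$ annihilate the other basis vectors. Both $\xi\eta$ and $\eta\xi$ send $v_{l,s}$ to $v_{l-2,s'}$, which is zero when $l=\alpha$. Hence, $\eta\in\mathfrak z$, and it induces the matrix unit taking $v_{i+1,s}$ to $v_{i,s'}$.

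It follows that the induced map is uniformly distributed. By (A2), it fails to be onto with probability at most $q^{b_i-b_{i+1}}\le q^{-g}$. Therefore,

$$
\Pr\big((x,y)\notin\mathcal C_a\big)\le kq^{-g}. \tag{13}
$$

*Step 4: most generic elements are rigid.* Fix a generic $\xi$, and let $\gamma$ be uniform on the block diagonal group $GL(V_1)\times\cdots\times GL(V_k)$. If $\gamma^{-1}\xi\gamma$ is not rigid, then there is a nonzero nilpotent $u=(u_1,\dots,u_k)\in\mathfrak g_0$ that commutes with $\xi$ and for which $\gamma^{-1}u\gamma$ is strictly upper triangular. We take a union bound over such $u$.

Put $r_i=\operatorname{rank}u_i$ and $r=r_h$. The maps $V_h\to\cdots\to V_1$ defined by $\xi$ are onto, and the maps $V_k\to\cdots\to V_h$ are one-to-one. Hence, $u_h$ determines $u$, so $r\ge1$, and

$$
r_1\le\cdots\le r_h\ge\cdots\ge r_k .
$$

Let $J\subset V_h$ be the kernel of $V_h\to V_1$, and let $L\subset V_h$ be the image of $V_k$. Fix a complement $L'$ of $L$ in $V_h$, and a projection $p:V_h\to J$. By (A3), both $J$ and $L'$ have dimension at most $a_h/16$.

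Now $u_k$ determines $u_h$ on $L$, and $u_1$ determines $u_h$ modulo $J$. Thus, $u$ is determined by $u_1$, $u_k$ and the map $pu_h:L'\to J$, whose rank is at most $r$. There are at most $q^{\rho(s+s')}$ matrices of size $s\times s'$ and rank at most $\rho$. So the number of $u$ with given $(r_1,r,r_k)$ is at most

$$
q^{2a_h(r_1+r_k)+a_hr/8}.
$$

By Lemma 4 in Appendix B, together with (A3), the probability that $\gamma^{-1}u\gamma$ is strictly upper triangular is at most

$$
\prod_{i=1}^k\binom{a_i}{r_i}q^{-a_ir_i/3}\le n^{kr}\,q^{-\frac5{16}a_h\{r+(h-1)(r_1+r_k)\}} .
$$

Since $h\ge8$, we have $\frac5{16}(h-1)\ge2$. By (6), the product of the last two bounds is therefore at most

$$
n^{kr}q^{-3a_hr/16}\le\big(n^kq^{-n/(6k)}\big)^r .
$$

There are $(r+1)^2\le4^r$ choices of $(r_1,r_k)$. Summing over $r\ge1$ shows that, for large $n$, the matrix $\gamma^{-1}\xi\gamma$ fails to be rigid with probability at most $8n^kq^{-n/(6k)}$.

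The uniform distribution on $\mathfrak g_1$ and the set of generic elements are both invariant under conjugation by $\gamma$. Combining the last estimate with (10), we obtain

$$
1-\frac{|A_a|}{q^d}\le k^3q^{-g}+8n^kq^{-n/(6k)}. \tag{14}
$$

Finally, $g\ge n/(50k^3)-1$ and $q\ge2$. Hence, the right-hand sides of (13) and (14) are at most $\varepsilon$ once $n$ exceeds a constant depending only on $k$. This proves parts 1 and 3. $\square$

## Appendix B: A matrix result

**Lemma 4.** *Let $u$ be a nilpotent $m\times m$ matrix over $\mathbb F_q$ of rank $r$, and let $\gamma$ be uniform on $GL_m(\mathbb F_q)$. Then*

$$
\Pr\big(\gamma^{-1}u\gamma\text{ is strictly upper triangular}\big)\le\binom mr q^{-mr/3}.
$$

*Proof.* We argue by induction on $m$. The claim is trivial when $r=0$, which includes the case $m=1$, so assume that $1\le r<m$.

The first column $v$ of $\gamma$ is a uniformly random nonzero vector, and the event in question requires $v\in\ker u$. Given such a $v$, the other columns project to a uniformly random ordered basis of $\mathbb F_q^m/\langle v\rangle$. The nilpotent map induced by $u$ on this quotient must be strictly upper triangular in that basis. Its rank is $r-1$ if $v\in\operatorname{im}u$, and $r$ otherwise.

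We have $\Pr(v\in\ker u)\le q^{-r}$. Also, $\ker u\cap\operatorname{im}u$ has codimension at least

$$
\max(r,m-r)\ge\tfrac23r+\tfrac13(m-r)=\tfrac13(m+r).
$$

By the induction hypothesis, the probability in the lemma is therefore at most

$$
q^{-r}\binom{m-1}{r}q^{-(m-1)r/3}+q^{-(m+r)/3}\binom{m-1}{r-1}q^{-(m-1)(r-1)/3}.
$$

In each term, the total exponent of $q$ is at most $-mr/3$. Pascal's identity completes the proof. $\square$
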